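\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\Cost}{\textsc{Cost}}
\newcommand{\Passed}{\textsc{Passed}}
\newcommand{\Waiting}{\textsc{Waiting}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{Symbolic Optimal Reachability in Timed Automata with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The optimal cost of a weighted timed automaton can be computed by a forward
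exploration of priced zones. Bouyer, Colange and Markey designed an inclusion
test with which this exploration terminates even if clocks are unbounded,
provided the cost functions that it generates have a uniform lower bound. We
remove this proviso. Our algorithm terminates on every weighted timed
automaton, with arbitrary integer weights and with diagonal guards, and returns
the optimal cost, possibly~$-\infty$. In breadth-first order it runs in singly
exponential time. It combines an acceleration rule with a new inclusion test,
which we prove to be the coarsest one that is sound for all continuations with
given lower and upper clock bounds. We also show that both this test and the
earlier one are coNP-complete.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems by means of a finite
control and of clocks that constrain the dates of transitions. Weighted timed
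automata~\cite{ATP01,BFH01} add a cost, which accumulates along transitions and
while time passes. The cost has no influence on the behaviour of the system.
Negative weights appear as soon as the system can earn as well as spend, or
when a quantity has to be maximized.

The optimal cost of reaching a goal is computable in polynomial space, for
weights of either sign~\cite{BBBR07}. This result relies on a refinement of the
region graph. Tools instead explore \emph{priced zones}, that is, zones
equipped with an affine cost function, and cut the exploration with an
inclusion test~\cite{LBB01,RLS06}. Termination was first established for
bounded clocks and nonnegative weights. Bouyer, Colange and Markey~\cite{BCM16}
then introduced a coarser test~$\sqsubseteq_M$, which handles unbounded clocks.
They proved that it is sound, decided it by an exponential procedure, and
obtained termination when those generated cost functions that are bounded below
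have a common lower bound. Without that hypothesis their algorithm can run
forever, even when the optimal cost is finite. They left the symbolic treatment
of cost-divergent cycles unresolved, and their well-quasi-order argument comes
with no bound on the running time.

\medskip
In this paper we strengthen each part of their result.
\begin{itemize}
\item Our algorithm \emph{always terminates}, in every exploration order, and
returns the optimal cost in $\IZ\cup\{\pm\infty\}$ (Theorems~\ref{th:sound}
and~\ref{th:term}). Weights are arbitrary integers, clocks are unbounded, and
guards may be strict or diagonal. In breadth-first order the running time is
singly exponential (Theorem~\ref{th:time}).
\item Its inclusion test is coarser than~$\sqsubseteq_M$. It separates lower
from upper clock bounds, and compares a priced zone with a set of priced zones.
It is the \emph{coarsest} test that is sound for all continuations with these
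bounds, auxiliary clocks being allowed (Theorem~\ref{th:coarsest}).
\item The new test is \emph{coNP-complete}, and so is~$\sqsubseteq_M$
(Theorem~\ref{th:conp}). Thus the extra pruning stays in the same complexity
class, and $\sqsubseteq_M$ has no polynomial algorithm unless $\mathrm
P=\mathrm{NP}$.
\end{itemize}
The main idea is to exploit the failures of the inclusion test. A failed test
yields a valuation whose cost has just improved, and one linear program yields
a run leading to it. Either the cost of this run is above a fixed bound, or the
run can be pumped and we obtain a zone of cost~$-\infty$. Each case can occur
only finitely often. We never have to decide whether a cycle of priced zones is
iterable or cost-divergent.

\paragraph{Related work.}
The closest work is~\cite{BCM16}, with which we compare in
Section~\ref{sec:comp}. Parrot and Lime~\cite{PL20} explore weighted zones
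backwards; to our knowledge, their method does not address costs that decrease
without bound along cycles. Al-Bataineh et al.~\cite{ARF16} consider the
special case of unbounded execution times. Tollund et al.~\cite{TJN24} extract
negative cycles from an exploration of priced zones, in order to find
ratio-optimal infinite plans. In that problem every negative cycle improves the
current plan. In ours it may be a dead end, beyond which the search has to
continue. We know of no earlier priced-zone algorithm that solves optimal
reachability on all weighted timed automata.

Several ingredients are borrowed. Successors are computed by the facet method
of~\cite{LBB01}. The preorder on valuations is the $LU$-simulation
of~\cite{BBLP06}, extended to diagonal guards as in~\cite{GMS19};
see~\cite{BGH22} for a survey of simulations that includes the weighted case.
Theorem~\ref{th:coarsest} is a priced analogue of the optimality theorem
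of~\cite{HSW12}, and also uses straight-line testing automata. Without costs,
the simulation test between two zones is quadratic for diagonal-free
automata~\cite{HSW12} and coNP-complete with diagonals~\cite{GMS19}; our lower
bound uses no diagonal guard. Our infinitesimal valuations represent the corner
points of~\cite{BBL08,BBBR07}, and we handle them by the rounding argument
of~\cite{HMP92}. The acceleration is in the spirit of Karp and
Miller~\cite{KM69}, and the breadth-first analysis adapts that of the
Bellman--Ford algorithm.

\medskip
The proofs are gathered in the appendix.

\section{Weighted timed automata}
\label{sec:wta}

A \emph{difference constraint} has the form $x-y\lhd c$, where $x$ and $y$ are
variables or the constant~$0$, $c\in\IZ$, and ${\lhd}\in\{<,\le\}$. A
\emph{system} $S$ is a finite conjunction of such constraints, and $\overline
S$ is obtained from it by replacing $<$ with~$\le$. The \emph{canonical form}
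of a satisfiable system lists its tightest bounds, which are computed by
shortest paths. We fix a set $X$ of $n\ge1$ clocks. A \emph{valuation} gives a
nonnegative value to each clock, and a \emph{zone} is the set of valuations
satisfying a system over~$X$.

\begin{definition}
A \emph{weighted timed automaton} $\A=(X,Q,\ell_0,\Goal,E,\wt)$ has a finite
set $Q$ of locations, an initial location $\ell_0$, goal locations
$\Goal\subseteq Q$, a finite set $E$ of edges, and weights $\wt\colon Q\cup
E\to\IZ$. An edge $(\ell,g,R,\ell')$ carries a guard $g$, which is a system
over $X$, and a set $R\subseteq X$ of clocks to reset.
\end{definition}

A \emph{configuration} is a pair $(\ell,v)$ of a location and a valuation. A
\emph{step} from it consists of a delay $d\ge0$ and an edge
$e=(\ell,g,R,\ell')$ with $v+d\models g$. It leads to
$(\ell',[R\leftarrow0](v+d))$ and costs $d\cdot\wt(\ell)+\wt(e)$. A \emph{run}
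is a finite, possibly empty, sequence of consecutive steps, and its cost is the
sum of theirs. It is \emph{initial} if it starts in $(\ell_0,\mathbf 0)$, and
\emph{accepting} if it ends in a goal location.

Guards are summarized by \emph{bounds} $(L,U,\Delta)$, where $L,U\colon
X\to\IN\cup\{-\infty\}$ and $\Delta$ is a finite set of constraints $x-y\lhd c$
between two distinct clocks. The \emph{admissible} constraints are those of
$\Delta$, the constraints $x\lhd c$ with $0\le c\le U(x)$, and the constraints
$c\lhd x$ with $0\le c\le L(x)$. For each $x-y\lhd c$ in $\Delta$ we require
that $x\lhd c$ be admissible if $c\ge0$, and that $-c\lhd y$ be admissible if
$c\le0$. We fix bounds for which all guards of $\A$ are conjunctions of
admissible constraints. They can be read off $\A$, once the trivial comparisons
of a clock with a negative constant are removed. Let $C\ge1$ bound all values
of $L$ and $U$, let $W\ge1$ bound the absolute values of the weights, and put
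\[
N=|Q|\cdot(C+2)^n\cdot(n+1)^{n+1}\cdot2^{|\Delta|}.
\]
Integers are written in binary, so $N$ and $W$ are at most exponential in a
polynomial of the size $|\A|$.

\subsection*{The optimal-reachability problem}

The problem is to compute the infimum $\Opt_\A$ of the costs of the initial
accepting runs. The next example shows the difficulty caused by negative
weights.

\begin{example}\label{ex:div}
Take two clocks $x,y$, locations $\ell_0,\ell_1,\ell_2$ of weights $0,1,-1$,
and the following edges of weight~$0$:
\[
\ell_0\xrightarrow{y\le1,\ x:=0}\ell_1,\qquad
\ell_1\xrightarrow{y=1,\ y:=0}\ell_2,\qquad
\ell_2\xrightarrow{x=1,\ x:=0}\ell_1 .
\]
Location $\ell_1$ is entered with $x=0$ and $0\le y\le1$. Each turn of the
cycle restores the valuation, and after $k$ turns the cost is $k(1-2y)$. Add an
edge from $\ell_1$ to the goal. With the guard $x=0\wedge y<1$ we get
$\Opt_\A=-\infty$, and with the guard $x=0\wedge y=0$ we get $\Opt_\A=0$. The
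algorithm of~\cite{BCM16} diverges in both cases, because the cost at $y=1$
keeps improving. It would be wrong to answer $-\infty$ upon finding a negative
cycle. It is also useless to wait until one of the functions $k(1-2y)$ lies
below an earlier one, since they are pairwise incomparable.
\end{example}

\section{Symbolic algorithm}
\label{sec:algo}

We describe the data structure, the inclusion test and the acceleration rule,
and state soundness. Effectiveness and termination are the subjects of
Sections~\ref{sec:eff} and~\ref{sec:term}.

\subsection{The symbolic representation}

A \emph{priced zone} $\cZ=(Z,\zeta)$ consists of a nonempty zone and of a cost
function, which is either affine with integer coefficients or the
constant~$-\infty$. We put $\cZ(v)=\zeta(v)$ for $v\in Z$, and $\cZ(v)=+\infty$
otherwise. For an edge $e$ from $\ell$ to $\ell'$, one computes a finite set
$\Post_e(\cZ)$ of priced zones such that, for all~$v'$,
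\begin{equation}\label{eq:post}
\min_{\cZ'\in\Post_e(\cZ)}\cZ'(v')=
\inf\{\cZ(v)+c\mid (\ell,v)\to(\ell',v')\text{ is an $e$-step of cost }c\}.
\end{equation}
The construction is recalled in Appendix~\ref{app:post}. If $\zeta=-\infty$, it
returns the usual unpriced successor, with cost~$-\infty$.

A \emph{node} is a pair $(\ell,\cZ)$. Its \emph{successors} are the nodes
$(\ell',\cZ')$ obtained in this way from the edges leaving~$\ell$. The
\emph{root} is $(\ell_0,(\{\mathbf0\},0))$, and its descendants form the
\emph{symbolic tree}. The \emph{branch} of a node of this tree is the sequence
of edges leading to it.

With strict guards, optimal costs are only approached, by runs whose dates are
close to integers. To have these limits available as actual runs, we use the
time domain
\[
\IT=\{a+b\varepsilon\mid a\in\IZ,\ b\in\IR\},
\]
with componentwise addition and the lexicographic order. Thus $\varepsilon$ is
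a positive infinitesimal. For $u=a+b\varepsilon$ we write $u^\circ=a$ for its
\emph{standard part}, and $u_\eta=a+b\eta$ for real $\eta>0$. Both notations
extend to vectors. Systems, zones and runs make sense over~$\IT$. Costs are
always evaluated on standard parts: a step costs $d^\circ\wt(\ell)+\wt(e)$, and
$\cZ(v)=\zeta(v^\circ)$ for $v\in Z$. Finite costs are therefore integers. The
following lemma relates the two time domains.

\begin{lemma}\label{lem:transfer}
Let $S(u,w)$ be a system in two tuples of variables, and let the system $S'(u)$
define its projection over the reals. Let $f(u,w)$ be affine with integer
coefficients, or the constant $-\infty$. Put
\begin{align*}
\varphi(u)&=\inf\{f(u^\circ,w^\circ)\mid(u,w)\models S\}&&\text{over }\IT,\\
\varphi_\IR(u)&=\inf\{f(u,w)\mid(u,w)\models S\}&&\text{over }\IR,\\
m(u)&=\inf\{f(u,w)\mid(u,w)\models\overline S\}&&\text{over }\IR.
\end{align*}
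\begin{enumerate}
\item[(a)] $\varphi(u)=m(u^\circ)<+\infty$ if $u\models S'$, and
$\varphi(u)=+\infty$ otherwise.
\item[(b)] $\varphi(u)=\lim_{\eta\to0^+}\varphi_\IR(u_\eta)$.
\item[(c)] If $\varphi$ is $-\infty$ somewhere, it is $-\infty$ on all
solutions of~$S'$.
\item[(d)] If $u$ has rational coefficients, $\varphi(u)$ is computable in
polynomial time. Given an integer $\gamma\ge\varphi(u)$, so is a $w$ with
rational coefficients such that $(u,w)\models S$ and
$f(u^\circ,w^\circ)\le\gamma$.
\end{enumerate}
\end{lemma}

The runs along a fixed sequence of edges are the solutions of a system in their
dates. So by~(b), $\Opt_\A$ is the same over $\IR$ and over~$\IT$. The same
holds for $\inf\cZ=\inf_v\cZ(v)$. Applying~(b) to both sides
of~\eqref{eq:post} shows that this equation holds over $\IT$ as well.
\emph{From now on, valuations and runs are over $\IT$ unless we call them
real.} The data structure is not affected by this convention.

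\subsection{The inclusion test}

We write $v\preceq v'$ if $v'$ satisfies every constraint of $\Delta$ that $v$
satisfies and if, for each clock $x$,
\begin{equation}\label{eq:lu}
\begin{aligned}
v(x)\le U(x)&\implies v'(x)\le v(x),\\
v(x)\le L(x)&\implies v'(x)\ge v(x),\\
v(x)> L(x)&\implies v'(x)>L(x).
\end{aligned}
\end{equation}
For a priced zone $\cZ$ and a finite set $P$ of priced zones, let
\[
\cZ\dn(v)=\inf_{v\preceq v'}\cZ(v'),\qquad
P\dn(v)=\min_{\cZ\in P}\cZ\dn(v),
\]
with $\min\emptyset=+\infty$.

\begin{definition}
The priced zone $\cZ$ is \emph{covered} by $P$, written $\cZ\sqsubseteq P$, if
$P\dn(v)\le\cZ(v)$ for every valuation $v$. A valuation $v$ with
$\cZ(v)<P\dn(v)$ is a \emph{witness} of $\cZ\not\sqsubseteq P$.
\end{definition}

The test of~\cite{BCM16} concerns the case $\Delta=\emptyset$, and depends on a
function $M\ge\max(L,U)$ on clocks. Two real valuations satisfy $v\equiv_Mv'$
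if, on each clock~$x$, they agree or both exceed $M(x)$. Then
$\cZ\sqsubseteq_M\cZ'$ means that $\inf\{\cZ'(v')\mid v'\equiv_Mv\}\le\cZ(v)$
for every real~$v$.

\begin{proposition}\label{prop:single}
We have $\cZ\sqsubseteq\{\cZ'\}$ if, and only if, every real $v\in Z$ satisfies
$\inf\{\cZ'(v')\mid v'\text{ real},\ v\preceq v'\}\le\cZ(v)$. Hence, when
$\Delta=\emptyset$, $\cZ\sqsubseteq_M\cZ'$ implies $\cZ\sqsubseteq\{\cZ'\}$,
and the two are equivalent if $L=U=M$.
\end{proposition}

\begin{remark}
The $LU$-simulation is set aside in~\cite{BCM16} because it does not preserve
optimal costs. Related valuations can indeed have different optimal costs.
However, the simulating one is never the more expensive, and this is all that
pruning requires. Note also that covering is coarser than a pointwise
comparison over the reals. With one clock, $L=U=1$ and the zone $[0,1]$, the
cost function $0$ is covered by the two cost functions $x$ and $1-x$.
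\end{remark}

A \emph{continuation} is a weighted timed automaton $\B$ over $X$ and some
auxiliary clocks. Its guards are conjunctions of admissible constraints and of
constraints on the auxiliary clocks alone. Let $V_\B(\cZ)$ be the infimum of
$\cZ(v)+\cost(\rho)$, where $\rho$ is an accepting run starting in the initial
location of $\B$, with values $v$ on $X$ and $0$ on the auxiliary clocks. By
Lemma~\ref{lem:transfer}(b), this value is also the same over $\IR$ and
over~$\IT$.

\begin{theorem}\label{th:coarsest}
We have $\cZ\sqsubseteq P$ if, and only if, $V_\B(\cZ)\ge\min_{\cZ'\in
P}V_\B(\cZ')$ for every continuation $\B$. It suffices to consider
continuations that consist of a single path, with nonnegative weights and two
auxiliary clocks.
\end{theorem}

\subsection{The acceleration rule}

Let $\cell(v)$ be the set of valuations that satisfy exactly the same
difference constraints as $v$. It is the smallest zone containing $v$, and is
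obtained by rounding the values $v(x)$ and $v(x)-v(y)$. Let $Y(v)=\{x\mid
v(x)\le C\}$. We write $v\sim v'$ if
\begin{itemize}
\item $Y(v)=Y(v')$;
\item the restrictions of $v$ and $v'$ to this set have the same standard part
and satisfy the same difference constraints;
\item $v$ and $v'$ satisfy the same constraints of $\Delta$.
\end{itemize}
Two configurations are equivalent if they have the same location and equivalent
valuations.

\begin{lemma}\label{lem:sim}
\begin{enumerate}
\item[(a)] The relation $\preceq$ is a preorder. If $v\preceq v'$, every step
from $(\ell,v)$ can be taken from $(\ell,v')$ with the same delay and edge, and
the targets are again related by~$\preceq$.
\item[(b)] There are at most $N$ classes of configurations. If $s\sim s'$,
every step from $s$ is matched by a step from $s'$ with the same edge, the same
cost and an equivalent target.
\item[(c)] The function $P\dn$ is constant on each class of $\sim$. If it is
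$-\infty$ at $v$, it is $-\infty$ on $\cell(v)$.
\item[(d)] At a given location, the same sequences of edges can be taken from
all valuations of a cell.
\end{enumerate}
\end{lemma}

Consider an initial run $\rho$ with configurations $s_i=(\ell_i,v_i)$ for $0\le
i\le k$, and edges $e_1,\dots,e_k$. Let $c_i$ be the cost of its first $i$
steps. We say that $\rho$ has a \emph{pump at position $j$} if
\begin{itemize}
\item $s_i\sim s_j$ and $c_j<c_i$ for some $i<j$, or
\item step $j$ has a delay greater than $C$, in a location of negative weight.
\end{itemize}

\begin{lemma}\label{lem:pump}
If $\rho$ has a pump at position $j$, then initial runs of arbitrarily low cost
end in the class of $s_j$. If $\rho$ has no pump, then
$\cost(\rho)\ge-NW(C+1)$.
\end{lemma}

If $\rho$ has a pump, let $j$ be the first position of one. We define
$\mathsf{Acc}(\rho)$ as the unpriced zone reached from $\cell(v_j)$ along
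$e_{j+1},\dots,e_k$. It contains~$v_k$. Algorithm~\ref{algo} gives this zone
the cost~$-\infty$. This does not claim that all its valuations can be reached
at arbitrarily low cost. It records that $\Opt_\A=-\infty$ as soon as the goal
can be reached from one of them.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Proc}{procedure}{}{}
$\Cost\gets+\infty$;\quad $\Passed\gets\emptyset$;\quad
$\Waiting\gets\{\text{root}\}$\;
\While{$\Waiting\neq\emptyset$}{
  remove a node $(\ell,\cZ)$ from $\Waiting$, with $\cZ=(Z,\zeta)$\;
  \If{$\cZ\not\sqsubseteq\Passed(\ell)$}{
    let $v$ be a witness\;
    $\mathsf{Store}(\ell,\cZ)$\;
    \If{$\zeta\ne-\infty$}{
      find an initial run $\rho$ along the branch of the node, ending in
      $(\ell,v)$, with $\cost(\rho)\le\cZ(v)$\;
      \lIf{$\rho$ has a pump}{$\mathsf{Store}(\ell,(\mathsf{Acc}(\rho),-\infty))$}
    }
  }
}
\Return{$\Cost$}\;
\BlankLine
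\Proc{$\mathsf{Store}(\ell,\cZ)$}{
  add $(\ell,\cZ)$ to $\Passed$, and its successors to $\Waiting$\;
  \lIf{$\ell\in\Goal$}{$\Cost\gets\min(\Cost,\inf\cZ)$}
}
\caption{Optimal cost with covering and acceleration}\label{algo}
\end{algorithm}

In the algorithm, $\Passed(\ell)$ is the set of priced zones stored at
location~$\ell$. The descendants of a node of cost $-\infty$ have cost
$-\infty$. So every node with $\zeta\neq-\infty$ belongs to the symbolic tree,
and has a branch.

\begin{theorem}\label{th:sound}
If Algorithm~\ref{algo} terminates, it returns $\Opt_\A$.
\end{theorem}

\begin{example}
In Example~\ref{ex:div}, a witness at $\ell_1$ with $y=1$ or $y=1-\varepsilon$
yields a run that repeats a configuration at cost $-1$. The corresponding cells
are $x=0\wedge y=1$ and $x=0\wedge0<y<1$. Once they have cost $-\infty$, all
the functions $k(1-2y)$ are covered by these two zones together with the zone
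obtained for $k=0$. The guard $x=0\wedge y<1$ meets one of the two cells,
whereas $x=0\wedge y=0$ meets neither. This gives the answers $-\infty$
and~$0$.
\end{example}

\section{Effective inclusion check}
\label{sec:eff}

A class of $\sim$ has a short description, and linear programming decides
whether it contains a witness. Conversely, minimizing over the clocks that
exceed their bound can produce the cut function of a graph. These two
observations give the exact complexity of the test. The bounds are part of the
input.

\begin{theorem}\label{th:conp}
Deciding $\cZ\sqsubseteq P$ is coNP-complete, and so is deciding
$\cZ\sqsubseteq_M\cZ'$. Hardness holds when $P=\{\cZ'\}$, all clocks have the
same bound, and $\cZ$ and $\cZ'$ describe the runs along two paths of an
acyclic diagonal-free automaton with nonnegative weights.

Moreover, one can decide $\cZ\sqsubseteq P$, and find a witness with rational
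coefficients if it fails, in time polynomial in $N$ and in the size of the
input.
\end{theorem}

Given a witness, the rest of the acceleration takes polynomial time. Searching
a run for a pump and computing $\mathsf{Acc}(\rho)$ are straightforward, and
the run itself is provided by the next lemma.

\begin{lemma}\label{lem:run}
Let $(\ell,(Z,\zeta))$ be a node of the symbolic tree with $\zeta\ne-\infty$,
and let $v\in Z$. Some initial run along its branch ends in $(\ell,v)$ and
costs at most $\zeta(v^\circ)$. If $v$ has rational coefficients, such a run
can be computed in time polynomial in the sizes of the node, the branch
and~$v$.
\end{lemma}

\section{Termination of the computation}
\label{sec:term}

We can now state our main result.

\begin{theorem}\label{th:term}
Algorithm~\ref{algo} terminates, and hence returns $\Opt_\A$, on every weighted
timed automaton $\A$. This holds for all choices of nodes, witnesses and runs.
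\end{theorem}

In breadth-first order more is true: whenever the run leading to a witness
visits a class twice, it has a pump. This bounds the depth of the exploration.

\begin{theorem}\label{th:time}
Suppose that $\Waiting$ is a FIFO queue, and that witnesses and runs are
computed as in Section~\ref{sec:eff}. Then Algorithm~\ref{algo} explores to
depth at most $2N$. Its running time is polynomial in $N$, $W$ and $|\A|$,
hence bounded by $2^{|\A|^{O(1)}}$.
\end{theorem}

Termination does not require comparing a node with all stored zones at once.
Let $P_\infty$ consist of the zones of $\Passed(\ell)$ with cost $-\infty$. The
\emph{pairwise variant} of the algorithm discards $(\ell,\cZ)$ if
$\cZ\sqsubseteq P_\infty\cup\{\cZ'\}$ for some $\cZ'\in\Passed(\ell)$.
Otherwise it stores the node, and applies the acceleration rule to one witness
of each failed test. For $L=U=M$ and $\Delta=\emptyset$, it performs the same
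tests as the algorithm of~\cite{BCM16} until a zone of cost $-\infty$ appears.

\begin{proposition}\label{prop:pair}
The pairwise variant terminates and returns $\Opt_\A$ on every weighted timed
automaton.
\end{proposition}

\section{Comparison with the earlier algorithms}
\label{sec:comp}

We have not implemented the algorithm, so our comparison is theoretical.
Example~\ref{ex:div} gives inputs on which only the new algorithm terminates.
On the usual inputs, it never stores more nodes in breadth-first order.

\begin{proposition}\label{prop:dom}
Assume that the costs of the initial runs of $\A$ are bounded below, as is the
case for nonnegative weights. Consider a breadth-first exploration of the
symbolic tree that discards only nodes covered by the stored ones, for instance
one based on~$\sqsubseteq_M$. Run Algorithm~\ref{algo} breadth-first, with the
same order on successors. Then every node that it stores is also stored by the
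other exploration.
\end{proposition}

The gap can be exponential. Take an initial location of weight $1$, with a loop
that tests $x=1$ and resets $x$, and with an edge to the goal guarded by
$y\le2^m$. The zones $x=0\wedge y=k$, for $0\le k\le2^m$, are pairwise
incomparable for~$\sqsubseteq_M$, and all of them are stored. With our test,
since $L(y)=-\infty$, the root covers its successors along the loop. The number
of stored nodes is then bounded independently of~$m$.

\section{Conclusion}

Forward exploration of priced zones solves optimal reachability for all
weighted timed automata. It does so in singly exponential time, with an
inclusion test that cannot be made coarser in the sense of
Theorem~\ref{th:coarsest}. Its practical value remains to be measured. In
particular, an acceleration starts from a single cell, so many accelerations
may be needed when constants are large and the negative cycles do not lead to
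the goal. Larger starting zones, and heuristics for finding witnesses, would be
worth studying.

\appendix

\section{Details for Section~\ref{sec:algo}}

\subsection{The successor operation}
\label{app:post}

Let $e=(\ell,g,R,\ell')$. We take as variables the delay $d$ and the clock
values $w=v+d$ at the moment when $e$ is taken. The conditions $w-d\in Z$,
$d\ge0$ and $w\models g$ form a system $S$. The accumulated cost is
$f=\zeta(w-d)+d\cdot\wt(\ell)+\wt(e)$. We eliminate $d$ and the variables
$w(x)$, $x\in R$, one at a time, dropping unsatisfiable systems. At the end we
add the constraints $x=0$ for $x\in R$.

To eliminate $z$ from $(S,f)$, put $S$ in canonical form, and let $S'$ be its
projection along $z$. If $f$ does not depend on $z$, in particular if
$f=-\infty$, return $(S',f)$. Suppose that the coefficient of $z$ is positive.
If $S$ has no lower bound on $z$, return $(S',-\infty)$. Otherwise return, for
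each lower bound $y+c\lhd z$ of $S$, the pair
\[
\Bigl(S'\wedge\bigwedge_{(y'+c'\lhd' z)\in S}y'+c'\le y+c,\quad f[z:=y+c]\Bigr).
\]
A negative coefficient is treated symmetrically, with upper bounds. Above a
point of $S'$, the possible values of $z$ form a nonempty interval, whose
infimum is the largest lower bound. Hence the minimum of the returned pairs is
$\inf_zf$, and \eqref{eq:post} follows. There are at most $n+1$ eliminations,
each with at most $n+1$ outcomes, so $|\Post_e(\cZ)|\le(n+1)^{n+1}$.

\subsection{Proof of Lemma~\ref{lem:transfer}}

We use three elementary facts.
\begin{enumerate}
\item[(F1)] A vector $u$ over $\IT$ satisfies a difference constraint if, and
only if, $u_\eta$ does for all small $\eta>0$.
\item[(F2)] If $p\models\overline S$ and $q\models S$ are real, then
$(1-\lambda)p+\lambda q\models S$ for $0<\lambda\le1$.
\item[(F3)] If $p\models\overline S$ is real, then so are its \emph{roundings}
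$\lfloor p+\theta\rfloor$, $\theta\in[0,1)$, taken coordinatewise, and they
satisfy $\overline S$. Their number is at most the dimension plus one. They
keep the integer coordinates of $p$, and $p=\int_0^1\lfloor
p+\theta\rfloor\,d\theta$ is a convex combination of them.
\end{enumerate}

If $(u,w)\models S$, then $u\models S'$ by (F1). So if $u\not\models S'$, both
$\varphi(u)$ and, for small~$\eta$, $\varphi_\IR(u_\eta)$ are $+\infty$.

Assume now $u\models S'$, and put $a=u^\circ$ and $H=\{w\mid(a,w)\models
\overline S\}$. The projection of $\overline S$ is closed and contains $u_\eta$
for small $\eta$, so $H\ne\emptyset$. By (F3), $m(a)$ is the infimum of
$f(a,\cdot)$ over the integer points of $H$. Fix $\eta_0>0$ and a real $w_0$
with $(u_{\eta_0},w_0)\models S$. For an integer point $c\in H$, let
\begin{equation}\label{eq:lift}
w=c+\frac{w_0-c}{\eta_0}\,\varepsilon .
\end{equation}
By (F2), $(u_\eta,w_\eta)\models S$ for $0<\eta\le\eta_0$, so $(u,w)\models S$.
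This gives $\varphi(u)\le m(a)$ and $\limsup\varphi_\IR(u_\eta)\le m(a)$.

Standard parts of solutions of $S$ satisfy $\overline S$, so $\varphi(u)\ge
m(a)$. If $m(a)$ is finite, take an optimal dual solution of the linear program
defining it. It remains dual feasible when $a$ is replaced with $u_\eta$, since
only the right-hand sides and the constant term change. Hence
$\varphi_\IR(u_\eta)\ge m(u_\eta)\ge m(a)-O(\eta)$. This proves (a) and~(b).

For affine $f$, we have $m(a)=-\infty$ exactly when $f$ decreases along some
direction of the recession cone of $H$. This cone does not depend on $a$, which
proves~(c).

For (d), $m(a)$ is computed by linear programming, which also gives a point of
$H$ with $f\le\gamma$. One of its roundings $c$ satisfies $f(a,c)\le\gamma$. A
rational $\eta_0$ is read off $S'$, and a rational $w_0$ is obtained by
back-substitution in the canonical form of $S$. We conclude
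with~\eqref{eq:lift}. \qed

\subsection{Proof of Lemma~\ref{lem:sim}}

We begin with an observation on resets. After a reset, a constraint $x-y\lhd c$
of $\Delta$ has a constant truth value, or the truth value that one of $x-y\lhd
c$, $x\lhd c$ and $-c\lhd y$ had before the reset. By our requirement on
bounds, each of these is admissible or has a constant truth value.

(a) The last two lines of~\eqref{eq:lu} together say that $v'(x)\ge v(x)$ or
$v'(x)>L(x)$. This condition is reflexive, transitive and preserved by a common
delay. The same is true of the first line and of the condition on~$\Delta$.
Directly from the definition, $v'$ satisfies every admissible constraint that
$v$ satisfies, so guards are preserved. A reset preserves~\eqref{eq:lu}, and it
preserves the condition on $\Delta$ by the observation.

(b) Write $v(x)=a_x+b_x\varepsilon$. Once the standard parts are fixed, the
difference constraints satisfied on $Y(v)$ correspond exactly to the ordering
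of $0$ and the $b_x$, $x\in Y(v)$. There are at most $(C+2)^n$ choices for
$Y(v)$ and the standard parts, $(n+1)^{n+1}$ orderings, and $2^{|\Delta|}$
subsets of $\Delta$. This gives the bound~$N$.

Let $v\sim v'$, where $v'$ has infinitesimal coefficients $b'_x$. Choose an
increasing bijection $h$ of $\IR$ with $h(0)=0$ and $h(b_x)=b'_x$ for $x\in
Y(v)$. Match the delay $d=p+q\varepsilon$ with $d'=p-h(-q)\varepsilon$. Then
$d'\ge0$, and the two delays have the same cost. For $x\in Y(v)$, the numbers
$b_x+q$ and $b'_x-h(-q)$ have the same sign. Differences of clocks do not
change, and clocks above $C$ stay above $C$. Hence $v+d\sim v'+d'$. Equivalent
valuations satisfy the same admissible constraints, so they enable the same
edges. Resets preserve the first two conditions defining $\sim$, and they
preserve the third by the observation.

(c) It suffices to treat one priced zone $(Z,\zeta)$. The condition ``$w\in Z$
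and $v\preceq w$'' is a system $S_v(u,w)$, evaluated at $u=v|_{Y(v)}$. This
system depends only on the comparisons of each $v(x)$ with $L(x)$, $U(x)$ and
$C$, and on the constraints of $\Delta$ satisfied by $v$. So it is the same
throughout a class, and throughout a cell. The same is true of whether $u$
satisfies its projection. The two claims now follow from
Lemma~\ref{lem:transfer}(a) and~(c).

(d) Let $t_i$ be the dates of the steps. Taking a given sequence of edges from
$v$ is expressed by a system in the variables $v(x)$ and $-t_i$. By
Lemma~\ref{lem:transfer}(a), the valuations from which this is possible form a
zone, hence a union of cells. \qed

\subsection{Proof of Proposition~\ref{prop:single}}

Let $g(v)$ be the real infimum in the statement. We apply
Lemma~\ref{lem:transfer} to $\zeta'$ and to the system $S_v$ above, built
for~$\cZ'$. To lighten notation we regard $m$ as a function of the whole
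valuation.

Assume that $g\le\zeta$ on the real points of $Z$, and let $v\in Z$ be over
$\IT$. For small $\eta$ we have $v_\eta\in Z$ and $S_{v_\eta}=S_v$. So
$(\cZ')\dn(v)=\lim g(v_\eta)\le\zeta(v^\circ)$.

Conversely, assume $\cZ\sqsubseteq\{\cZ'\}$, and let $v\in Z$ be real. For a
rounding $a$ of $v$, put $v^a=a+(v-a)\varepsilon$. By (F1)--(F3), $v^a$
satisfies every difference constraint that $v$ satisfies. These constraints are
closed under negation, so both satisfy exactly the same ones. Covering gives
$(\cZ')\dn(v^a)\le\zeta(a)<+\infty$. Therefore $v^a$, and thus $v$, satisfies
the projection of $S_v$, and $m(a)\le\zeta(a)$. By (F2), $g(v)=m(v)$. Since $m$
is convex and $v$ is a convex combination of its roundings, $g(v)\le\zeta(v)$.

Finally, when $\Delta=\emptyset$, the relation $\equiv_M$ is contained in
$\preceq$, and it equals $\preceq$ if $L=U=M$. \qed

\subsection{Proof of Theorem~\ref{th:coarsest}}

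Assume $\cZ\sqsubseteq P$. If $v\preceq v'$, an accepting run $\rho$ of $\B$
from $v$ can be replayed from $v'$ with the same delays, by
Lemma~\ref{lem:sim}(a). The auxiliary clocks take the same values in both runs,
and the costs are equal. Hence
\[
\min_{\cZ'\in P}V_\B(\cZ')\le P\dn(v)+\cost(\rho)\le\cZ(v)+\cost(\rho),
\]
and we take the infimum over $v$ and $\rho$.

Conversely, let $v$ be a witness, and choose an integer $\gamma$ with
$\cZ(v)<\gamma\le P\dn(v)$. By Lemma~\ref{lem:sim}(b,c), $P\dn$ takes finitely
many values on $\cell(v)$, and none of them is $-\infty$. Choose an integer
$B\ge1$ such that $P\dn+B\ge\gamma$ on $\cell(v)$.

For each clock $x$, let $c_x$ be the least integer with $c_x\ge v(x)$, so that
$0\le c_x-v(x)<1$. List the distinct values among $0$, $1$ and the $c_x-v(x)$
as $0=t_0<t_1<\dots<t_{k+1}=1$. Define $i(x)\le k$ by $v(x)=c_x-t_{i(x)}$. The
continuation $\B$ is a path $e_0,\dots,e_{k+1}$ leading to its only goal
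location, with auxiliary clocks $z$ and~$z'$. Every edge has weight $0$ and
resets only~$z'$. The guards are the conjunctions of the following constraints.
\begin{itemize}
\item Edge $e_0$ tests $z=0$, all later edges test $z'>0$, and $e_{k+1}$ tests
$z=1$.
\item Edge $e_0$ tests the constraints of $\Delta$ satisfied by $v$. It also
tests $x>L(x)$ whenever $v(x)>L(x)\ne-\infty$.
\item Edge $e_{i(x)}$ tests $x\le c_x$ if $v(x)\le U(x)$, and $x\ge c_x$ if
$v(x)\le L(x)$.
\end{itemize}
The last constraints are admissible by minimality of $c_x$. Exactly one of the
differences $t_{i+1}-t_i$ has standard part $1$, and the others have standard
part~$0$. For this index $i$, the location between $e_i$ and $e_{i+1}$ gets
weight $0$. All other locations get weight~$B$. From $v$, the dates
$t_0,\dots,t_{k+1}$ give an accepting run of cost $0$. So
$V_\B(\cZ)\le\cZ(v)<\gamma$.

Now consider $\cZ'\in P$ and an accepting run $\rho'$ from some $v'\in Z'$. Its
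dates satisfy $0=t'_0<\dots<t'_{k+1}=1$. Put $u(x)=c_x-t'_{i(x)}$. For $i,j\le
k$, the differences $t'_i-t'_j$ and $t_i-t_j$ have the same sign, and lie
strictly between $-1$ and~$1$. So $u\in\cell(v)$. In particular, $u$ and $v$
satisfy the same premises in~\eqref{eq:lu} and the same constraints of
$\Delta$. The guards along $\rho'$ then state that $u\preceq v'$. Hence
$\cZ'(v')\ge P\dn(u)$.

Exactly one delay of $\rho'$ has a nonzero standard part, equal to $1$, so
$\cost(\rho')$ is $0$ or~$B$. If it is $0$, then each $t'_i$ has the same
standard part as $t_i$. In that case $u\sim v$, and
$P\dn(u)=P\dn(v)\ge\gamma$. If it is $B$, we use $P\dn(u)+B\ge\gamma$. In both
cases $\cZ'(v')+\cost(\rho')\ge\gamma$. Thus $V_\B(\cZ')\ge\gamma>V_\B(\cZ)$
for every $\cZ'\in P$. \qed

\subsection{Proof of Lemma~\ref{lem:pump}}

Suppose that $s_i\sim s_j$ and $c_j<c_i$. By Lemma~\ref{lem:sim}(b), the
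segment from $s_i$ to $s_j$ can be matched from any configuration of their
class. The matching run costs $c_j-c_i\le-1$ and returns to the class, so it
can be repeated at will. Suppose instead that step $j$ has a delay greater
than $C$ in a location of negative weight. All clocks exceed $C$ after this
delay. Lengthening it by an integer $p\ge0$ therefore leads to an equivalent
configuration, and lowers the cost by at least~$p$.

Assume that $\rho$ has no pump. Then every step costs at least $-W(C+1)$, and
every segment between equivalent configurations has nonnegative cost. Start at
position $0$, jump to the last position in the same class, take one step if the
run is not over, and repeat. The jumps start in distinct classes, so fewer than
$N$ steps lie outside them. The bound follows. \qed

\subsection{Proof of Theorem~\ref{th:sound}}

For a finite set $P$ of nodes, put $D_P(\ell,v)=P(\ell)\dn(v)$, where $P(\ell)$
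is the set of its priced zones at $\ell$. We say that $P$ covers $(\ell,\cZ)$
if $\cZ\sqsubseteq P(\ell)$. A node that has been removed from $\Waiting$ and
handled is covered by $\Passed$ from then on, whether it was stored or not.

\begin{lemma}\label{lem:prop}
If $P'$ covers all successors of the nodes of $P$, then $D_{P'}(s')\le
D_P(s)+c$ for every step $s\to s'$ of cost $c$.
\end{lemma}

\begin{proof}
Write $s=(\ell,v)$ and $s'=(\ell',v')$. Let $(\ell,\cZ)\in P$ and $v\preceq u$.
By Lemma~\ref{lem:sim}(a), there is a step of cost $c$ from $(\ell,u)$ to some
$(\ell',u')$ with $v'\preceq u'$. By~\eqref{eq:post} and the hypothesis,
$D_{P'}(\ell',u')\le\cZ(u)+c$. By transitivity of $\preceq$, $D_{P'}(s')\le
D_{P'}(\ell',u')$. We take the infimum over $\cZ$ and~$u$. \qed
\end{proof}

At termination the lemma applies with $P=P'=\Passed$, and
$D_P(\ell_0,\mathbf0)\le0$. By induction, $D_P(s)\le\cost(\rho)$ for every
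initial run $\rho$ ending in $s$. If $\rho$ is accepting, then $\Cost\le
D_P(s)$. Hence $\Cost\le\Opt_\A$.

For the converse, call a node $(\ell,\cZ)$ \emph{safe} if
$\cZ(v)+\cost(\rho)\ge\Opt_\A$ for every $v$ and every accepting run $\rho$
from $(\ell,v)$. The root is safe. By~\eqref{eq:post}, so are the successors of
a safe node.

Let an initial run have a pump at position $j$. We claim that
$(\ell_j,(\cell(v_j),-\infty))$ is safe. This is vacuous if no accepting run
starts in the cell. Otherwise one starts in $s_j$, by Lemma~\ref{lem:sim}(d).
By Lemma~\ref{lem:sim}(b), one of the same cost starts in every configuration
equivalent to $s_j$. Lemma~\ref{lem:pump} then gives $\Opt_\A=-\infty$, which
proves the claim. The node stored by the acceleration is this node or one of
its descendants, so it is safe too.

All stored nodes are thus safe. For those at goal locations, the empty run
gives $\inf\cZ\ge\Opt_\A$. Hence $\Cost\ge\Opt_\A$. \qed

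\section{Details for Section~\ref{sec:eff}}

\subsection{Proof of Theorem~\ref{th:conp}}

\paragraph{Upper bound.}
A \emph{descriptor} consists of sets $Y\subseteq X$ and
$\Delta'\subseteq\Delta$, and of a vector $u\in\IT^Y$ with $0\le u\le C$ whose
infinitesimal coefficients are integers in $[-n,n]$. Only the ordering of these
coefficients and $0$ matters for $\sim$, so every class has a descriptor.
Descriptors have polynomial size, and their number is polynomial in~$N$.

Given a descriptor, let $w$ stand for the values of the clocks outside $Y$.
Consider the system stating that $(u,w)\in Z$, that all coordinates of $w$
exceed $C$, and that the constraints of $\Delta$ that hold are exactly those
of~$\Delta'$. Apply Lemma~\ref{lem:transfer} to this system and to $\zeta$.
By~(a), $\varphi(u)$ is the infimum of $\cZ$ over the class described, and it
is $+\infty$ if no class is described. The descriptor also determines the
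systems $S_v$ in the proof of Lemma~\ref{lem:sim}(c), and hence the value $p$
of $P\dn$ on the class. By~(d), both numbers are computable in polynomial time.

The class contains a witness if, and only if, $\varphi(u)<p$. So non-covering
is in NP. By Proposition~\ref{prop:single}, so is the failure
of~$\sqsubseteq_M$. To obtain a witness, apply~(d) with $\gamma=\varphi(u)$ if
this is finite, otherwise with $\gamma=p-1$ if $p$ is finite, and otherwise
with $\gamma=0$. Enumerating the descriptors gives the last assertion of the
theorem.

\paragraph{Lower bound.}
Given a graph and $k\in\IN$, it is coNP-complete to decide whether all cuts
have at most $k$ edges~\cite{GJS76}. Number the edges of the graph
$1,\dots,m$, and its vertices $m+2,\dots,q$. We use clocks $x_0,\dots,x_q$,
with $\Delta=\emptyset$ and $L=U=M=3q+2$ on all of them.

We build a path of $q+1$ transitions. For $1\le i\le q$, transition $i$ resets
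$x_i$ and tests $3i\le x_0\le3i+1$. Its date is thus $3i+\beta_i$ with
$\beta_i\in[0,1]$. Transition $m+1$ also tests $x_0=3(m+1)$, so that
$\beta_{m+1}=0$. If vertex $i$ is an endpoint of edge $h$, transition $i$ also
tests $x_h\ge3(i-h)$, which means $\beta_h\le\beta_i$. The last transition
tests $x_{m+1}=M-1$, so it takes place at date $T=3m+M+2$.

The final valuations are given by $x_0=T$ and $x_i=T-3i-\beta_i$. They form a
zone $Z$, and each of them determines the run. On $Z$, the clocks
$x_0,\dots,x_m$ are greater than $M$, and the others are smaller than $M$. So
two real valuations of $Z$ are $\equiv_M$-equivalent exactly when they have the
same $\beta_i$ for all vertices~$i$.

Take two copies of this path that end in the same location. Each is entered
from the initial location by a transition of weight $0$ testing $x_0=0$. In the
first copy, transitions have weight $0$. The location weight starts at $0$,
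increases by $2$ at each transition $h\le m$, is unchanged at transition $m+1$,
and decreases by the degree of $i$ at each vertex transition $i$. It stays
nonnegative, since the degrees sum to $2m$. The coefficient of a date in the
cost is the location weight before it minus the location weight after it. So
the cost is
\[
\zeta'=K+\sum_{h=\{i,j\}}(\beta_i+\beta_j-2\beta_h),
\]
where $K\in\IN$ is the cost for $\beta=0$. In the second copy, the last
transition has weight $K+k$ and all other weights are $0$. Its cost is
$\zeta=K+k$. Put $\cZ=(Z,\zeta)$ and $\cZ'=(Z,\zeta')$.

On a class of $\equiv_M$, the function $\zeta'$ is minimized by
$\beta_h=\min(\beta_i,\beta_j)$. Therefore
\[
\cZ\sqsubseteq_M\cZ'\iff
\sum_{h=\{i,j\}}|\beta_i-\beta_j|\le k
\quad\text{for all }\beta_{m+2},\dots,\beta_q\in[0,1].
\]
The sum is convex, so its maximum is attained at a $0/1$ vector. This maximum
is the size of a largest cut. Hence $\sqsubseteq_M$ is coNP-hard, and so is
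$\sqsubseteq$ by Proposition~\ref{prop:single}. \qed

\subsection{Proof of Lemma~\ref{lem:run}}

Finite costs are integers, so an infimum of costs is attained unless it is
infinite. The run therefore exists, by~\eqref{eq:post} and induction along the
branch. To compute it, let $r_i$ be the time between step $i$ and the end of
the run, and let $r_0$ be the total duration. The guards and the nonnegativity
of delays are difference constraints on the $r_i$. So is the requirement
$v(x)=r_i$, where $i$ is the last step resetting $x$, or $0$ if there is none.
The cost is affine in the $r_i$. We apply Lemma~\ref{lem:transfer}(d) with
$u=v$ and $\gamma=\zeta(v^\circ)$. \qed

\section{Details for Section~\ref{sec:term}}

Write $D$ for the current function $D_{\Passed}$. It is constant on each class
of configurations, and never increases. Call an iteration \emph{productive} if
it stores a node. Its \emph{class} is that of $(\ell,v)$, where $v$ is the
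witness, and its \emph{value} is $\cZ(v)$. On this class, $D$ is greater than
the value before the iteration, and at most the value afterwards.

Call a productive iteration \emph{closing} if $\zeta=-\infty$ or if a pump is
found. It sets $D$ to $-\infty$ on its class; in the second case, this is
because $v\in\mathsf{Acc}(\rho)$. That class never contains a witness again, so
there are at most $N$ closing iterations.

\subsection{Proof of Theorem~\ref{th:term}}

A productive iteration that is not closing has an integer value. By
Lemma~\ref{lem:pump}, this value satisfies $\cZ(v)\ge\cost(\rho)\ge-NW(C+1)$.
The values of the productive iterations of one class strictly decrease. There
are finitely many classes, hence finitely many productive iterations. Each adds
finitely many nodes to $\Waiting$, and every other iteration only removes one.
So the algorithm terminates, and Theorem~\ref{th:sound} applies. \qed

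\subsection{Proof of Theorem~\ref{th:time}}

We first bound the numbers occurring in the symbolic tree.

\begin{lemma}\label{lem:size}
Let $(\ell,\cZ)$, with $\cZ=(Z,\zeta)$, be a node of depth $k$ in the symbolic
tree. The finite constants in the canonical form of $Z$, the coefficients of
$\zeta$ if it is affine, and the finite values of $\cZ\dn$ are bounded in
absolute value by a fixed polynomial in $n,k,C,W$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the polyhedron of real dates $0=t_0\le\dots\le t_k$ that satisfy
the non-strict versions of the guards of the branch. Consider the systems that
lead to the node during step $k$ of the construction in
Appendix~\ref{app:post}. Each of their variables stands for some $t_k-t_i$. We
claim that the closure of each such system is the image of a face of~$\Pi$.

This follows by induction, using that the closure of a satisfiable system $S$
is $\overline S$, by (F2). Starting a step adds one date and its constraints,
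and keeps the equalities that define the current face. An elimination replaces
$\overline S$ with the projection of $\overline S$, or of its face $\overline
S\wedge z=y+c$. The preimage of a face under a linear map is a face, which
proves the claim.

A nonempty face of $\Pi$ is defined by difference constraints on $k+1$ dates,
with constants of absolute value at most $C$. The finite canonical constants
are lengths of shortest paths between these dates. So their absolute values are
at most~$kC$.

For an affine function, treat $0$ as an extra variable whose coefficient makes
the sum of all linear coefficients zero. Let $\|f\|$ be the sum of their
absolute values. Starting a step increases $\|f\|$ by at most $2W$. A
substitution $z:=y+c$ adds one coefficient to another, so it does not increase
$\|f\|$. Hence $\|\zeta\|\le2kW$. There are at most $(n+1)k$ substitutions, and
each changes the constant term by at most $2kW\cdot kC$. The edges contribute
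at most $kW$ to it.

Finally, by Lemma~\ref{lem:transfer}(a), a finite value of $\cZ\dn$ is the
minimum of $\zeta$ over a polyhedron in $\IR_{\ge0}^X$. This polyhedron is
given by difference constraints with constants of absolute value at most
$(k+1)C$. The minimum is attained at a vertex, whose coordinates are at most
$n(k+1)C$. \qed
\end{proof}

\paragraph{Depth.}
Give a node created by acceleration the depth of the node being handled, and
give successors the depth of their parent plus one. Nodes then leave the queue
in order of depth. Let $D_i$ be the function $D$ once all nodes of depth at
most $i$ have been handled. By Lemma~\ref{lem:prop},
\begin{equation}\label{eq:bf}
D_{i+1}(s')\le D_i(s)+c\qquad\text{for every step $s\to s'$ of cost $c$.}
\end{equation}

Consider a productive iteration at depth $k\ge1$ with $\zeta\ne-\infty$. Let
$s_0,\dots,s_k$ and $c_0,\dots,c_k$ be the configurations and prefix costs of
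its run. Since $v$ is a witness, $c_k\le\cZ(v)<D_{k-1}(s_k)$.
By~\eqref{eq:bf}, $D_i(s_i)\le c_i$ for all $i$. Suppose that $s_i\sim s_j$
with $i<j$. Then $D_{j-1}(s_j)\le D_i(s_j)=D_i(s_i)\le c_i$.
Applying~\eqref{eq:bf} to the last $k-j$ steps gives
\[
c_k<D_{k-1}(s_k)\le c_i+(c_k-c_j).
\]
Thus $c_j<c_i$, and the run has a pump.

If $k\ge N$, some class is repeated along the run. So every productive
iteration at depth at least $N$ is closing. A node of depth $k+1$ requires a
productive iteration at depth $k$, and there are at most $N$ closing
iterations. Hence all nodes have depth at most $2N$.

\paragraph{Number of nodes.}
Let $B$ be the bound of Lemma~\ref{lem:size} for depths up to $2N$. It is
polynomial in $N$ and $W$. A productive iteration that is not closing strictly
lowers $D$ on its class, to $\cZ\dn(v)$. This is $-\infty$ or an integer in
$[-B,B]$. So there are at most $N(2B+3)$ productive iterations in all. Each
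stores at most two nodes, and each stored node has at most
$|E|(n+1)^{n+1}\le|E|N$ successors.

\paragraph{Sizes.}
Here ``polynomial'' means polynomial in $N$, $W$ and $|\A|$. The generated
nodes of the symbolic tree have polynomial size, by Lemma~\ref{lem:size}. A
witness for such a node is computed from the node, a descriptor, and possibly a
finite value of~$D$. That value lies in $[-B,B]$, since nodes of cost $-\infty$
contribute only infinite values. So the witness, its run, and the cell from
which the acceleration starts have polynomial size. Every other generated node
is obtained from such a cell by at most $2N$ unpriced successor operations.
Each of these multiplies the maximum of $C$ and the absolute values of the
constants by at most $n+1$. So these nodes have polynomial bit size too. By
Theorem~\ref{th:conp} and Lemma~\ref{lem:run}, every iteration takes polynomial
time. \qed

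\subsection{Proof of Proposition~\ref{prop:pair}}

The variant discards only covered nodes and stores only safe ones, so the proof
of Theorem~\ref{th:sound} applies to it.

Consider an iteration that stores a zone of cost $-\infty$ at a location where
$\Passed(\ell)$ was already nonempty. This zone contains a witness of a failed
test. So $P_\infty\dn$ becomes $-\infty$ on a class where it was not. There are
therefore only finitely many iterations that store a zone of cost~$-\infty$.

In an infinite execution, infinitely many priced zones $\cZ_1,\cZ_2,\dots$
would be stored at one location after the last of these iterations. For $i<j$,
let $v_{ij}$ be the witness chosen when $\cZ_j$ was tested against $\cZ_i$. Its
run has no pump, so
\[
-NW(C+1)\le\cZ_j(v_{ij})<\cZ_i\dn(v_{ij}).
\]
By Ramsey's theorem, after passing to a subsequence, all the $v_{ij}$ lie in
one class. Let $p_i$ be the value of $\cZ_i\dn$ on that class. Since
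$\cZ_j\dn\le\cZ_j$, we get $p_j<p_i$ and $p_i>-NW(C+1)$ for all $i<j$. This is
impossible in $\IZ\cup\{+\infty\}$. \qed

\section{Details for Section~\ref{sec:comp}}

We prove Proposition~\ref{prop:dom}. By Lemma~\ref{lem:pump}, no initial run
has a pump. So both algorithms handle only nodes of the symbolic tree, in the
breadth-first order $<$ of that tree. For a node $\nu$ of the tree, let $P_\nu$
be the set of nodes $\mu\le\nu$ stored by Algorithm~\ref{algo}.

We show by induction that $P_\nu$ covers $\nu$. This is clear if the algorithm
generates $\nu$. Otherwise the parent $\mu$ of $\nu$ is not stored, and $P_\mu$
covers it by induction. The nodes of $P_\mu$ then precede $\mu$ strictly. So
their successors are generated and precede $\nu$, and they are covered by
$P_\nu$. Lemma~\ref{lem:prop} and~\eqref{eq:post} now show that $P_\nu$
covers~$\nu$.

Let $\nu$ be stored by Algorithm~\ref{algo}. The nodes stored before it cover
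all earlier nodes of the tree, but do not cover $\nu$. Covering is transitive,
because $\preceq$ is. So $\nu$ is not covered even by the set of all earlier
nodes of the tree, and the other exploration cannot discard it. By induction on
depth, that exploration stores the parent of $\nu$, if there is one. It
therefore generates $\nu$ and stores it. \qed

\end{document}
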